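\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Log del Pezzo hypersurfaces with index 2]{A short proof of K-polystability for ten families of log del Pezzo hypersurfaces with index 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\msp}{\mathsf p}
\newcommand{\msq}{\mathsf q}
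\newcommand{\mso}{\mathsf o}
\newcommand{\SK}{S_{-K_S}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kim, Viswanathan and Won on K\"ahler--Einstein metrics on log del Pezzo hypersurfaces with index~2. It also yields the exact $\delta$-invariants of these surfaces.
\end{abstract}
\maketitle

\section{Introduction}

A del Pezzo surface with quotient singularities carries an orbifold K\"ahler--Einstein metric exactly when it is K-polystable. A standard class on which to test this condition consists of the hypersurfaces
$$
S=\{F(x,y,z,t)=0\}\subset\PP(a_0,a_1,a_2,a_3),\qquad \deg F=d.
$$
One calls $S$ \emph{quasi-smooth} if its affine cone is smooth away from the vertex. One calls it \emph{well-formed} if no three weights have a common factor and $S$ contains no singular curve of the ambient space. (For the families below, the last condition follows from quasi-smoothness, as the equations in Section~\ref{sec:proof} show.) For such a surface $-K_S\sim\mathcal O_S(I)$, where $I=a_0+a_1+a_2+a_3-d$ is the \emph{index}.

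The case $I=1$ was opened by Johnson and Koll\'ar \cite{JK01} and completed in \cite{Ara02,CPS10,CPS21}. For $I=2$, metrics were found on many families in \cite{BGN03,CPS10,CS13,CPS21}, while Kim and Won \cite{KW21} found five families that have none. The ten remaining families were settled by Kim, Viswanathan and Won \cite{KVW22}. The first of these was also treated by Liu and Petracci \cite{LP22}.

Since then, Kim, Liu and Wang \cite{KLW24} have described the K-moduli of the second family. Jeong, Kim and Won \cite{JKW26} have extended the classification to all indices, building on the known cases and using weighted blow-ups and Zariski decompositions. There is also a general estimate of Sano and Tasin \cite[Theorem~1.1]{ST24}, but for the ten families it gives at best $\delta(S)\geq\frac34$.

We reprove the main theorem of \cite{KVW22}, and replace the lower bounds for $\delta(S)$ obtained there by exact values.

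\begin{theorem}[\textbf{Main Theorem}]\label{thm:main}
Every quasi-smooth, well-formed hypersurface $S$ in the following table admits an orbifold K\"ahler--Einstein metric, and $\delta(S)$ is as shown. In particular, the members of Nos.~2--10 are K-stable.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
No. & $(a_0,a_1,a_2,a_3)$ & degree & $\delta(S)$\\
\hline
1 & $(1,1,n,n)$, $n\geq 2$ & $2n$ & $1$\\
2 & $(1,2,n+2,n+3)$, $n\geq 0$ & $2n+6$ & $3/2$\\
3 & $(1,3,4,6)$ & $12$ & $3/2$\\
4 & $(1,4,5,7)$ & $15$ & $10/9$\\
5 & $(1,4,5,8)$ & $16$ & $18/17$\\
6 & $(1,4,6,9)$ & $18$ & $3/2$\\
7 & $(1,5,7,11)$ & $22$ & $75/64$\\
8 & $(1,6,10,15)$ & $30$ & $3/2$\\
9 & $(1,7,12,18)$ & $36$ & $45/37$\\
10 & $(1,8,13,20)$ & $40$ & $42/41$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

The proof in \cite{KVW22} takes the families one at a time, and six of them require Zariski decompositions and piecewise volume integrals. We need neither. In Nos.~2--10, the single inequality $d\leq a_1a_3$ disposes of every point except one point $\msq$ in each of five families, and one reducible curve in No.~5. In these five families the curve $x=0$ is defined by a binomial, so its coordinate ring has a second grading. Using that grading, we reduce the estimate at $\msq$ to finding the centroid of a triangle, and obtain one formula for all five. The same centroid settles No.~1.

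Several ingredients are borrowed. The use of a basis adapted to two filtrations is due to Abban and Zhuang \cite{AZ22}. Proposition~\ref{prop:curve} is a known case of their estimate (compare \cite[Lemma~2.11]{JKW26}), which we prove directly. Lemma~\ref{lem:cusp} is an instance of the leading term criterion of Varchenko and Koll\'ar (see \cite[\S8]{Kol97}). The centroid computation is the usual toric one \cite{BJ20,KLW24}. The group action in No.~1, the pencil in Lemma~\ref{lem:outside} (for Nos.~7--10), and the local weights at $\msq$ all appear in \cite{KVW22}. No result of \cite{KVW22} or \cite{JKW26} is used.

\section{Local and Global Results}

\subsection{Notations}
From now on $S$ is a surface from Theorem~\ref{thm:main}.
\begin{itemize}
\item The coordinates $x,y,z,t$ have weights $1,a_1,a_2,a_3$. The coordinate points are $\msp_x,\msp_y,\msp_z,\msp_t$, and $C_x=\dv(x)$.
\item $H$ is the class of $\mathcal O_S(1)$. Thus $-K_S\sim 2H$, and $h:=H^2=d/(a_1a_2a_3)$.
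\item $R=\CC[x,y,z,t]/(F)$. Its graded pieces are $R_m=H^0(S,mH)$, and $N_m:=\dim R_m=\frac h2m^2+O(m)$.
\end{itemize}

Given $\msp\in S$, choose a coordinate $s$ that does not vanish at $\msp$. The \emph{chart} at $\msp$ is the smooth surface $U=\{F=0,\ s=1\}$, together with a point $\mso\in U$ over $\msp$. The germ $(S,\msp)$ is the quotient of $(U,\mso)$ by a group $\mu_r$ acting freely away from $\mso$. Here $r$ is the greatest common divisor of the weights of the coordinates that do not vanish at $\msp$.

Write $D_U$ for the pull-back of a $\QQ$-divisor $D$. The pair $(S,D)$ is log canonical at $\msp$ if and only if $(U,D_U)$ is log canonical at $\mso$ \cite[Proposition~5.20]{KM98}. If $C$ and $D$ are effective and have no common component, then
\begin{equation}\label{eq:bezout}
(C_U\cdot D_U)_{\mso}\leq r\,C\cdot D.
\end{equation}

\subsection{Results for smooth curves}
We use inversion of adjunction in the following form.

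\begin{lemma}[{\cite[Theorem~5.50]{KM98}}]\label{lem:adjunction}
Let $C$ be a smooth curve on a smooth surface germ $(U,\mso)$, and let $\Delta$ be an effective $\QQ$-divisor with $C\not\subset\Supp(\Delta)$. If $c\leq1$ and $(C\cdot\Delta)_{\mso}\leq1$, then $(U,cC+\Delta)$ is log canonical at $\mso$.
\end{lemma}

\subsection{Results for singular curves}
Let $u,w$ be local coordinates on a smooth surface germ $(U,\mso)$, and let $k\geq3$. Denote by $\omega$ the weighted order of vanishing with
$$
\omega(u)=k,\qquad \omega(w)=2.
$$

\begin{lemma}\label{lem:cusp}
Let $C=\{u^2+w^k=0\}$ and $D=cC+\Delta$, where $c\geq\frac23$ and $\Delta$ is any effective $\QQ$-divisor. If $\omega(D)\leq k+2$, then $(U,D)$ is log canonical at $\mso$.
\end{lemma}

\begin{proof}
Replace the equation of each component of $D$ by its part of lowest weight, and call the resulting divisor $D_0=cC+\Delta_0$. We have $\omega(\Delta_0)\leq k+2-2kc$. A component of $C$ has weight at least $k$, so its coefficient in $D_0$ is at most
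$$
c+\frac{k+2-2kc}{k}=1+\frac2k-c\leq1.
$$
Any other curve through $\mso$ has weight at least $2$, and $\omega(\Delta_0)\leq2$. So all coefficients of $D_0$ are at most $1$.

The maps $(u,w)=(\xi^k\eta,\xi^2)$ and $(u,w)=(\xi^k,\xi^2\eta)$ are finite covers of the two affine pieces of the weighted blow-up. Under either map, $K_U+D$ pulls back to
$$
K+\big(\omega(D)-k-1\big)\Gamma+\widetilde D,\qquad \Gamma=\{\xi=0\}\not\subset\Supp(\widetilde D).
$$
The coefficient of $\Gamma$ is at most $1$. The divisor $\widetilde D|_\Gamma$ is obtained from $D_0$ by setting $w=1$ or $u=1$, so its coefficients are among those of $D_0$. By Lemma~\ref{lem:adjunction}, both pull-backs are log canonical along $\Gamma$. Hence $(U,D)$ is log canonical at $\mso$.
\end{proof}

\section{K-stability}

\subsection{Stability Threshold}
For a prime divisor $E$ on a birational model $\pi\colon\widetilde S\to S$, let $A_S(E)$ be its log discrepancy, and put
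$$
\SK(E)=\frac1{K_S^2}\int_0^\infty\vol\big(\pi^*(-K_S)-\theta E\big)\dd\theta .
$$
Let $\delta_{\msp}(S)$ be the infimum of $A_S(E)/\SK(E)$ over all $E$ whose centre contains $\msp$, and let $\delta(S)=\inf_{\msp}\delta_{\msp}(S)$.

In all limits, $m$ runs through sufficiently divisible integers. A basis $\psi_1,\dots,\psi_{N_m}$ of $R_m$ defines the \emph{basis type divisor}
$$
D_m=\frac{2}{mN_m}\sum_i\dv(\psi_i)\sim_{\QQ}-K_S.
$$
A basis is \emph{adapted} to a filtration if each subspace in the filtration is spanned by a part of the basis. We say that a basis, or its divisor, is adapted to $E$ if it is adapted to the filtration by $\ord_E$. Such bases maximize $\ord_E(D_m)$, and for them
\begin{equation}\label{eq:limit}
\lim_{m\to\infty}\ord_E(D_m)=\SK(E);
\end{equation}
see \cite[\S2]{FO18} and \cite[\S3]{BJ20}. This has the following consequence.

\begin{lemma}\label{lem:principle}
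Suppose that for every $E$ there are basis type divisors $D_m$ adapted to $E$ such that $(S,\lambda D_m)$ is log canonical at $\msp$ for $m\gg0$. Then $\delta_{\msp}(S)\geq\lambda$.
\end{lemma}

\begin{proof}
If the centre of $E$ contains $\msp$, then $A_S(E)\geq\lambda\ord_E(D_m)$. Apply \eqref{eq:limit}.
\end{proof}

To compute with monomial bases, consider the monomials of degree $m$ in $x$ and two other coordinates. They correspond to the lattice points of a triangle dilated by $m$. The centroid of a triangle is the mean of its vertices. So, for each of the three variables $v$,
\begin{equation}\label{eq:centroid}
\text{the average exponent of $v$ is }\ \frac{m}{3\wt(v)}+o(m).
\end{equation}

\subsection{Abban--Zhuang Bases}
Fix a non-zero $g\in R_e$ with $e\geq1$. Put $C=\dv(g)$ and $\overline R=R/gR$. Suppose that every $\overline R_l$ has a finite decreasing filtration indexed by the non-negative integers. Write $\nu(\overline\phi)$ for the order of a non-zero element in this filtration. Let $\sigma_l$ be the sum of $\nu$ over an adapted basis of $\overline R_l$; it does not depend on that basis.

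\begin{lemma}\label{lem:basis}
For every $E$, the space $R_m$ has a basis $\psi_i=g^{j_i}\phi_i$ adapted to $E$, with all $\overline\phi_i\neq0$, that has the following properties. Its divisor is
$$
D_m=c_mC+\Delta_m,\qquad \Delta_m=\frac2{mN_m}\sum_i\dv(\phi_i),\qquad \lim_{m\to\infty} c_m=\frac2{3e},
$$
and
$$
b_m:=\frac2{mN_m}\sum_i\nu(\overline\phi_i)=\frac2{mN_m}\sum_{j\geq0}\sigma_{m-je}.
$$
\end{lemma}

\begin{proof}
The chain $R_m\supset gR_{m-e}\supset g^2R_{m-2e}\supset\cdots$ has quotients $\overline R_{m-je}$. Refine it by their filtrations. Any two filtrations of a finite-dimensional vector space have a common adapted basis \cite[Lemma~3.1]{AZ22}, so choose a basis adapted both to the refined chain and to $E$. Write $\psi_i=g^{j_i}\phi_i$ with $j_i$ maximal. For each $j$, the $\overline\phi_i$ with $j_i=j$ form an adapted basis of $\overline R_{m-je}$, which gives the formula for $b_m$. Finally,
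$$
\sum_ij_i=\sum_{j\geq1}N_{m-je}=\frac{hm^3}{6e}+O(m^2),
$$
and multiplying by $2/(mN_m)\sim4/(hm^3)$ gives the limit of $c_m$.
\end{proof}

\begin{proposition}\label{prop:curve}
Let $C\in|eH|$ be a prime divisor through $\msp$ such that $C_U$ is smooth at $\mso$. If $reh\leq1$, then $\delta_{\msp}(S)\geq\frac32$.
\end{proposition}

\begin{proof}
Write $C=\dv(g)$. A form $\phi\in R_l$ that is not divisible by $g$ does not vanish on $C$. Filter $\overline R_l$ by $\nu(\overline\phi)=\ord_{\mso}(\phi|_{C_U})$. By \eqref{eq:bezout}, these orders are at most $rehl$. The orders of the members of an adapted basis are distinct, since $C_U$ is smooth at $\mso$. They are also congruent modulo $r$, since the ratio of two forms of degree $l$ is a $\mu_r$-invariant function on $C_U$. Therefore
$$
\sigma_l\leq\sum_{i\geq0}\max\{rehl-ir,0\}\leq\frac r2(ehl+1)^2 .
$$
Summing over $l=m,m-e,\dots$ gives $\sum_j\sigma_{m-je}\leq\frac16reh^2m^3+O(m^2)$. So the divisors of Lemma~\ref{lem:basis} satisfy
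$$
(C_U\cdot\Delta_{m,U})_{\mso}=b_m\leq\frac23reh+o(1)\leq\frac23+o(1),\qquad c_m\leq\frac23+o(1).
$$
Lemmas~\ref{lem:adjunction} and~\ref{lem:principle} now apply for every positive rational $\lambda<\frac32$.
\end{proof}

\subsection{Valuative Criterion}
We pass from divisors to metrics by the following general results.

\begin{theorem}\label{thm:criterion}
Let $S$ be a del Pezzo surface with quotient singularities.
\begin{enumerate}
\item $S$ is K-semistable if and only if $\delta(S)\geq1$, and K-stable if and only if $\delta(S)>1$ \cite{FO18,BJ20,LXZ22}.
\item Let $G\subset\Aut(S)$ be reductive. If $A_S(E)>\SK(E)$ for every $G$-invariant prime divisor $E$ over $S$, then $S$ is K-polystable \cite[Corollary~4.14]{Z21}.
\item If $S$ is K-polystable, and in particular if it is K-stable, then it admits a K\"ahler--Einstein metric \cite[Theorem~1.6]{LXZ22}, which is an orbifold metric \cite{LT19}.
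\end{enumerate}
\end{theorem}

\section{Proof of Main Theorem}\label{sec:proof}

\subsection{\texorpdfstring{$S_{2n}$ in $\PP(1,1,n,n)$}{Family No. 1}}

\begin{proposition}\label{prop:one}
Every member $S$ of No.~1 is K-polystable, and $\delta(S)=1$.
\end{proposition}

\begin{proof}
Since $n\geq2$, quasi-smoothness along $x=y=0$ says that the quadratic form $F(0,0,z,t)$ is non-degenerate. So in suitable coordinates $S$ is given by $zt=f(x,y)$, and $f$ is square-free by quasi-smoothness. Let $G=\CC^*\rtimes\mu_2$ be generated by the maps $(z,t)\mapsto(\zeta z,\zeta^{-1}t)$ and $(z,t)\mapsto(t,z)$. Let $E$ be a $G$-invariant prime divisor over $S$.

The filtration of $R_m$ by $\ord_E$ is the direct sum of its restrictions to the $\CC^*$-weight spaces
$$
z^l\,\CC[x,y]_{m-nl}\quad(l\geq0),\qquad t^l\,\CC[x,y]_{m-nl}\quad(l>0).
$$
On the field $\CC(x/y)$, the valuation $\ord_E$ is a non-negative multiple of the order at a point of $\PP^1$. After a linear change of $x,y$, this point is $x=0$. Then the monomials in the weight spaces form a basis adapted to $E$. Asymptotically, half of them involve $z$ and half involve $t$. Since $zt=f$, formulas \eqref{eq:limit} and \eqref{eq:centroid} give
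$$
\SK(E)=\frac23\ord_E\big(\dv(xy)\big)+\frac1{3n}\ord_E\big(\dv(f)\big).
$$

The group $G$ exchanges $\msp_z$ and $\msp_t$, so the centre of $E$ contains a point $\msp$ with $(x,y)\neq(0,0)$. This is a smooth point of $S$. Let $C$ be the member of the pencil $\langle x,y\rangle$ through $\msp$. Near $\msp$ it is a plane curve $zt=\mathrm{const}$, so $(S,C)$ is log canonical there. As $xy$ and $f$ are square-free, we have $\dv(xy)\leq C$ and $\dv(f)\leq C$ near $\msp$. Hence
$$
\SK(E)\leq\Big(\frac23+\frac1{3n}\Big)\ord_E(C)\leq\frac56A_S(E).
$$
By Theorem~\ref{thm:criterion}, $S$ is K-polystable. The $\CC^*$-action rules out K-stability, so $\delta(S)=1$.
\end{proof}

\subsection{Families Nos.~2--10}
In the rest of the paper $S$ belongs to one of these families. We have $d=2a_3$ and $a_1\geq2$, except in No.~4, where $d=15$ and $a_1a_3=28$. In all cases
\begin{equation}\label{eq:key}
a_2h=\frac{d}{a_1a_3}\leq1.
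\end{equation}

\begin{lemma}\label{lem:equations}
In suitable coordinates, $F_0=F(0,y,z,t)$ is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}[t]{|c|c|}
\hline
No. & $F_0$\\
\hline
2 & $t^2+f_0(y,z)$, $f_0$ square-free\\
3 & $t^2+z^3+y^4$\\
6 & $t^2+z^3+y^3z$\\
8 & $t^2+z^3+y^5$\\
\hline
\end{tabular}
\qquad
\begin{tabular}[t]{|c|c|c|}
\hline
No. & $F_0$ & $\msq$\\
\hline
4 & $ty^2+z^3$ & $\msp_t$\\
5 & $t^2+y^4$ & $\msp_z$\\
7 & $t^2+y^3z$ & $\msp_z$\\
9 & $t^2+z^3$ & $\msp_y$\\
10 & $t^2+y^5$ & $\msp_z$\\
\hline
\end{tabular}
\end{center}
In particular, $C_x$ is reduced, and it is irreducible except in No.~5. It is smooth in the chart at each of its points, except for the point $\msq$ in the second table.
\end{lemma}

\begin{proof}
For each coordinate $s$, quasi-smoothness along the $s$-axis forces $F$ to contain a monomial $s^j$ or $s^js'$, where $s'$ is another coordinate. If $d=2a_3$, the only candidate for $s=t$ is $t^2$. We then complete the square, so that $F=t^2+f(x,y,z)$.

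In Nos.~3--10, the displayed monomials other than $t^2$ are all the monomials of degree $d$ in $y,z$ (in $y,z,t$ for No.~4). Each of them is now the only candidate for $s=y$ or for $s=z$. So they all occur, and we rescale their coefficients to $1$. In No.~2 with $n$ odd, the same argument gives $f_0=yz^2+y^{n+3}$.

In No.~2 with $n$ even, $f$ involves only even powers of $x$, so $\partial F/\partial x$ vanishes on $x=0$. Thus $\{F_0=0\}$ is smooth away from the origin, which means that $f_0$ is square-free. The last assertions are read off from the tables.
\end{proof}

\begin{lemma}\label{lem:outside}
If $\msp\in S\setminus C_x$, then $\delta_{\msp}(S)\geq\frac32$.
\end{lemma}

\begin{proof}
Write $\msp=[1:y_0:z_0:t_0]$, so that $r=1$. Consider the pencil in $|a_2H|$ spanned by
$$
x^{a_2-a_1}(y-y_0x^{a_1})\qquad\text{and}\qquad z-z_0x^{a_2}.
$$
It has finitely many base points with $x\neq0$, since $F$ is quadratic in $t$ with leading term $t^2$ (or a non-zero multiple of $xt^2$ in No.~4, by quasi-smoothness). It has finitely many base points with $x=0$, since $z\nmid F_0$. The differentials $dy$ and $dz$ cannot both vanish on the plane $T_{\msp}S\subset\CC^3$, so a general member $C$ is smooth at $\msp$.

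As there is no fixed curve, the generic member is integral over the function field of the pencil. Its geometric components are Galois conjugate, so they all pass through the rational point $\msp$. Since that point is smooth, there is only one component. Thus $C$ is a prime divisor. By \eqref{eq:key}, Proposition~\ref{prop:curve} applies with $e=a_2$.
\end{proof}

\begin{lemma}\label{lem:along}
Suppose that $S$ is not in No.~5. If $\msp\in C_x$ is not the point $\msq$ of Lemma~\ref{lem:equations}, then $\delta_{\msp}(S)\geq\frac32$.
\end{lemma}

\begin{proof}
The point $\msp_t$ lies on $S$ only in No.~4, where it equals $\msq$. So $y$ or $z$ is non-zero at $\msp$, and $r\leq a_2$. By \eqref{eq:key}, Proposition~\ref{prop:curve} applies with $C=C_x$ and $e=1$.
\end{proof}

\begin{corollary}\label{cor:four}
In Nos.~2, 3, 6 and 8, we have $\delta(S)=\frac32$.
\end{corollary}

\begin{proof}
Lemmas~\ref{lem:outside} and~\ref{lem:along} cover every point. Equality holds because $A_S(C_x)=1$ and $\SK(C_x)=\frac14\int_0^2(2-\theta)^2\dd\theta=\frac23$.
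\end{proof}

\subsection{\texorpdfstring{$S_{15}$, $S_{16}$, $S_{22}$, $S_{36}$ and $S_{40}$}{Families Nos. 4, 5, 7, 9 and 10}}
These are Nos.~4, 5, 7, 9 and 10. Rename $y,z,t$ as $s,u,w$ according to the table below, so that $\msq=\msp_s$. The chart $U$ at $\msq$ has an equation
$$
u^2+w^k+x\,\Phi(x,u,w)=0,
$$
and $\Phi(\mso)\neq0$ because $U$ is smooth. So $u,w$ are local coordinates at $\mso$, and $x$ is a unit times $u^2+w^k$. Let $\omega$ be the weighted order of Lemma~\ref{lem:cusp}. We apply it to forms and divisors on $S$ by pulling them back to $U$. In particular, $\omega(x)=2k$ and $\omega(s)=0$.

The polynomial $F$ is monic in $t$, or in $z$ for No.~4. Hence, with $v$ as in the table, $R$ is a free $\CC[x,s,v]$-module with basis $1,t$, or $1,z,z^2$ for No.~4. This gives a \emph{monomial basis} of every $R_m$. Put
$$
\rho=\frac{\omega(v)}{\wt(v)},\qquad \lambda_0=\frac{3(k+2)}{2(2k+\rho)} .
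$$
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
No. & $(s,u,w)$ & $k$ & $v$ & $\rho$ & $\lambda_0$\\
\hline
4 & $(t,y,z)$ & $3$ & $y$ & $3/4$ & $10/9$\\
5 & $(z,t,y)$ & $4$ & $y$ & $1/2$ & $18/17$\\
7 & $(z,t,y)$ & $3$ & $y$ & $2/5$ & $75/64$\\
9 & $(y,t,z)$ & $3$ & $z$ & $1/6$ & $45/37$\\
10 & $(z,t,y)$ & $5$ & $y$ & $1/4$ & $42/41$\\
\hline
\end{tabular}
\end{center}

\begin{proposition}\label{prop:five}
In these five families, $\delta(S)=\lambda_0$.
\end{proposition}

The proof consists of three lemmas.

\begin{lemma}\label{lem:split}
For every $E$, there are basis type divisors $D_m=c_mC_x+\Delta_m$ adapted to $E$, with $\Delta_m$ effective, such that
$$
c_m=\tfrac23+o(1),\qquad \omega(\Delta_m)\leq\tfrac23\rho+o(1).
$$
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:basis} with $g=x$. The binomial $F_0$ is homogeneous when $s,u,w$ are given degrees $0,k,2$. So $\overline R=\CC[s,u,w]/(F_0)$ has a second grading. Let $\nu(\overline\phi)$ be the least second degree of a non-zero component of $\overline\phi\in\overline R_l$.

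Setting $s=1$ maps $\overline R_l$ to $\CC[u,w]/(u^2+w^k)$ and preserves the second degree. This map is injective, because $C_x$ is reduced and has no component in $s=0$. If $\phi\in R_l$ and $\overline\phi\neq0$, the power series of $\phi$ in $u,w$ therefore has a non-zero part of weight $\nu(\overline\phi)$, even modulo $u^2+w^k$. Thus $\omega(\phi)\leq\nu(\overline\phi)$, and so $\omega(\Delta_m)\leq b_m$.

The members of the monomial basis of $R_l$ that do not involve $x$ form an adapted basis of $\overline R_l$. Hence $\sum_j\sigma_{m-j}$ is the total second degree of the monomial basis of $R_m$, with the powers of $x$ deleted. Each monomial contributes $\omega(v)$ times the exponent of $v$, up to a bounded error. By \eqref{eq:centroid}, $b_m\to\frac23\rho$.
\end{proof}

\begin{lemma}\label{lem:q}
We have $\delta_{\msq}(S)=\lambda_0$.
\end{lemma}

\begin{proof}
The divisors of Lemma~\ref{lem:split} satisfy
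$$
\omega(D_m)\leq\frac23(2k+\rho)+o(1)=\frac{k+2}{\lambda_0}+o(1).
$$
Let $\lambda$ be rational with $1<\lambda<\lambda_0$. For $m\gg0$ we have $\lambda c_m\geq\frac23$ and $\omega(\lambda D_m)\leq k+2$. So $(S,\lambda D_m)$ is log canonical at $\msq$ by Lemma~\ref{lem:cusp}. Lemma~\ref{lem:principle} gives $\delta_{\msq}(S)\geq\lambda_0$.

Conversely, $\omega$ restricts on $\CC(S)$ to $\kappa\ord_{E_0}$, for some $\kappa>0$ and some prime divisor $E_0$ with centre $\msq$. Since $U\to S$ is \'etale in codimension one, $\kappa A_S(E_0)=k+2$. By \eqref{eq:centroid}, the value of $\omega$ on the divisor of the monomial basis tends to $\frac23(2k+\rho)$. Hence $\kappa\SK(E_0)\geq\frac23(2k+\rho)$, and $\delta_{\msq}(S)\leq\lambda_0$.
\end{proof}

\begin{lemma}\label{lem:sixteen}
In No.~5, if $\msp\in C_x\setminus\{\msq\}$, then $\delta_{\msp}(S)\geq\frac43$.
\end{lemma}

\begin{proof}
Write $C_x=L+L'$ with $\msp\in L$. The components are given by $x=t\pm\sqrt{-1}\,y^2=0$, and they are smooth in every chart. They meet only at $\msq$, where the local group has order $5$ and they are simply tangent in the chart. Thus $H\cdot L=\frac h2=\frac1{20}$, $L\cdot L'=\frac25$ and $L^2=-\frac7{20}$.

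Take $D_m$ from Lemma~\ref{lem:split}, and write $\Delta_m=\ell_mL+\Omega_m$ with $L\not\subset\Supp(\Omega_m)$. Since $\omega(L)=4$ and $\rho=\frac12$, we have $\ell_m\leq\frac1{12}+o(1)$. Near $\msp$ we have $D_m=(c_m+\ell_m)L+\Omega_m$, where
$$
c_m+\ell_m\leq\frac34+o(1),\qquad L\cdot\Omega_m=\frac{2-c_m+7\ell_m}{20}\leq\frac{23}{240}+o(1).
$$
As $y\neq0$ at $\msp$, we have $r\leq4$. By \eqref{eq:bezout}, the local intersection number of $L$ and $\Omega_m$ in the chart at $\msp$ is less than $\frac25$ for $m\gg0$. Lemmas~\ref{lem:adjunction} and~\ref{lem:principle} apply for every positive rational $\lambda<\frac43$.
\end{proof}

Since $\lambda_0<\frac43$, Lemmas~\ref{lem:outside}, \ref{lem:along}, \ref{lem:q} and~\ref{lem:sixteen} together prove Proposition~\ref{prop:five}.

\begin{proof}[Proof of Main Theorem]
Proposition~\ref{prop:one} treats No.~1. Corollary~\ref{cor:four} and Proposition~\ref{prop:five} give the stated values of $\delta(S)$ in Nos.~2--10, and all of them exceed $1$. Theorem~\ref{thm:criterion} then provides the metrics.
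\end{proof}

\begin{thebibliography}{KVW22}

\bibitem[AZ22]{AZ22}
H.~Abban and Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022), e15.

\bibitem[Ara02]{Ara02}
C.~Araujo, \emph{K\"ahler--Einstein metrics for some quasi-smooth log del Pezzo surfaces}, Trans. Amer. Math. Soc. \textbf{354} (2002), 4303--4312.

\bibitem[BJ20]{BJ20}
H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062.

\bibitem[BGN03]{BGN03}
C.~Boyer, K.~Galicki and M.~Nakamaye, \emph{On the geometry of Sasakian--Einstein 5-manifolds}, Math. Ann. \textbf{325} (2003), 485--524.

\bibitem[CPS10]{CPS10}
I.~Cheltsov, J.~Park and C.~Shramov, \emph{Exceptional del Pezzo hypersurfaces}, J. Geom. Anal. \textbf{20} (2010), 787--816.

\bibitem[CPS21]{CPS21}
I.~Cheltsov, J.~Park and C.~Shramov, \emph{Delta invariants of singular del Pezzo surfaces}, J. Geom. Anal. \textbf{31} (2021), 2354--2382.

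\bibitem[CS13]{CS13}
I.~Cheltsov and C.~Shramov, \emph{Del Pezzo zoo}, Exp. Math. \textbf{22} (2013), 313--326.

\bibitem[FO18]{FO18}
K.~Fujita and Y.~Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018), 511--521.

\bibitem[JKW26]{JKW26}
D.~Jeong, I.-K.~Kim and J.~Won, \emph{Numerical classification and K-stability of weighted del Pezzo surfaces}, arXiv:2612.16086.

\bibitem[JK01]{JK01}
J.~M.~Johnson and J.~Koll\'ar, \emph{K\"ahler--Einstein metrics on log del Pezzo surfaces in weighted projective 3-spaces}, Ann. Inst. Fourier \textbf{51} (2001), 69--79.

\bibitem[KLW24]{KLW24}
I.-K.~Kim, Y.~Liu and C.~Wang, \emph{Wall-crossing for K-moduli spaces of certain families of weighted projective hypersurfaces}, arXiv:2406.07907.

\bibitem[KVW22]{KVW22}
I.-K.~Kim, N.~Viswanathan and J.~Won, \emph{K-stability of log del Pezzo hypersurfaces with index 2}, arXiv:2202.03473.

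\bibitem[KW21]{KW21}
I.-K.~Kim and J.~Won, \emph{Unstable singular del Pezzo hypersurfaces with lower index}, arXiv:2011.04152.

\bibitem[Kol97]{Kol97}
J.~Koll\'ar, \emph{Singularities of pairs}, Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. \textbf{62}, Part~1, Amer. Math. Soc., 1997, 221--287.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[LT19]{LT19}
C.~Li and G.~Tian, \emph{Orbifold regularity of weak K\"ahler--Einstein metrics}, Advances in complex geometry, Contemp. Math. \textbf{735}, Amer. Math. Soc., 2019, 169--178.

\bibitem[LP22]{LP22}
Y.~Liu and A.~Petracci, \emph{On K-stability of some del Pezzo surfaces of Fano index 2}, Bull. Lond. Math. Soc. \textbf{54} (2022), 517--525.

\bibitem[LXZ22]{LXZ22}
Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022), 507--566.

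\bibitem[ST24]{ST24}
T.~Sano and L.~Tasin, \emph{Delta invariants of weighted hypersurfaces}, arXiv:2408.03057.

\bibitem[Z21]{Z21}
Z.~Zhuang, \emph{Optimal destabilizing centers and equivariant K-stability}, Invent. Math. \textbf{226} (2021), 195--223.

\end{thebibliography}

\end{document}
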